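# A linear improvement of the nodal bounds on metric graphs, and a counterexample to nodal universality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berkolaiko proved that a generic $n$-th eigenfunction of a graph with $\ell$ independent cycles has between $n-\ell$ and $n$ nodal domains. We consider metric graphs with rationally independent lengths and degrees between $3$ and $D$. For them we improve the bounds to $n-(1-c)\ell$ and $n-c\ell$, outside a set of indices of density at most $2e^{-c\ell}$, where $c=c(D)>0$. For large average degree we show that the typical count is $n-(\frac12+o(1))\ell$. With no bound on the degrees, we show that $n-\ell$ is attained with density at most $2^{-\ell}$, which is sharp. Finally, we disprove the Gaussian universality conjecture of Alon, Band and Berkolaiko.

## 1. Introduction

Throughout, $\Gamma$ is a finite connected metric graph with $V$ vertices, $E$ edges and $\ell=E-V+1\ge1$. It has no loops and no vertices of degree two. Parallel edges are allowed. The edge lengths $\mathbf L=(L_e)$ are rationally independent.

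Let $k_n^2$ and $f_n$ be the eigenvalues and eigenfunctions of the Laplacian with Kirchhoff conditions. An eigenvalue is *generic* if it is simple and its eigenfunction vanishes at no vertex. Generic indices have density one [10].

Let $\nu_n$ be the number of nodal domains of $f_n$ and $\phi_n$ its number of zeros. The *nodal surplus* is $\sigma_n=\phi_n-(n-1)$. For large generic $n$ every edge contains a zero, so
$$\nu_n=n-\ell+\sigma_n .$$
We write $\mathbb P(\sigma=s)$ for the natural density of $\{n:\sigma_n=s\}$, which exists by [10].

### Previous results

Berkolaiko [1] proved, for generic $n$, the lower bound in
$$n-\ell\le \nu_n\le n. \tag{1}$$
The upper bound is Courant's, adapted to metric graphs in [2]. Later work has gone in three directions.

* **Refinements of (1).** One may add to the lower bound the number of independent cycles inside nodal domains [3]. On discrete graphs there are versions for non-generic eigenvectors [4, 5, 6], most recently by Lin [7]. None of these improves (1) for large generic $n$ on a metric graph.
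* **Exact formulas.** The surplus is the Morse index of a magnetic Hessian [8] and, for discrete graphs, of a form on the cycle space [9]. These formulas do not by themselves estimate its size.
* **Statistics.** Alon, Band and Berkolaiko [10] proved that $\sigma$ is symmetric about $\ell/2$, and that it is binomial $(\ell,\frac12)$ when the cycles are vertex-disjoint. In [11] they proved a central limit theorem for stower and mandarin graphs. They conjectured that, for every sequence of graphs with $\ell\to\infty$, the variance of $\sigma$ has order $\ell$ and $(\sigma-\ell/2)/\sqrt{\operatorname{Var}\sigma}$ converges to $N(0,1)$. The 2026 survey [12] still states this as a conjecture. An analogue for random matrices was refuted in [13].

To my knowledge, no estimate on the tails of $\sigma$ was known outside these special families. For example, it was not excluded that on a large cubic graph half of the eigenfunctions have $\nu_n=n-\ell+o(\ell)$.

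### New results

**Theorem 1.** For every $D\ge3$ there is $c>0$ with the following property. If all degrees of $\Gamma$ lie in $[3,D]$, then
$$n-(1-c)\ell\ \le\ \nu_n\ \le\ n-c\ell\qquad\text{for a set of $n$ of density at least } 1-2e^{-c\ell}. \tag{2}$$

**Theorem 2.** (a) If $\Gamma$ has average degree at least $6$, then (2) holds with an absolute constant $c>0$.

(b) For every $\Gamma$ and $x\ge0$,
$$\mathbb P\Big(|\sigma-\ell/2|>(2\sqrt V+x)\sqrt E\Big)\le e^{-V-2x^2}.$$

Together these give (2) with one absolute constant for all regular graphs of degree at least $3$. By (b), if $E/V\to\infty$ then $(n-\nu_n)/\ell\to\frac12$ in probability.

**Theorem 3.** For every $\Gamma$, the set of $n$ with $\nu_n=n-\ell$ has density at most $2^{-\ell}$. The same holds for $\nu_n=n$.

Graphs with disjoint cycles attain this bound, by the binomial law above.

**Theorem 4.** Let $\Gamma=K_{3,N}$ be the complete bipartite graph, with any rationally independent lengths. As $N\to\infty$,
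$$\frac{\sigma-\ell/2}{\sqrt N}\ \Longrightarrow\ \sqrt W\,Z .$$
Here $Z$ is standard normal, and $W\in[\frac14,\frac12]$ is a non-constant random variable independent of $Z$. In particular, the Gaussian universality conjecture of [11] is false.

An exceptional set in (2) is unavoidable: whenever $\ell\ge2$, the value $\nu_n=n-\ell+1$ occurs with positive density (Remark 11). Our results concern the Kirchhoff Laplacian, not the discrete operators or general potentials also treated in [1]. We do not settle the variance part of the conjecture.

## 2. Reduction to the torus

We write $\operatorname{ind}$ for the number of negative eigenvalues and $d_v$ for the degree of $v$. Let $\mathbb T=\mathbb R/2\pi\mathbb Z$, and let $\mathbb T^E_*$ be the set of $\theta\in\mathbb T^E$ with all $\sin\theta_e\ne0$. For functions of $\theta$, $\mathbb E$ denotes the Haar average.

### 2.1 A formula for the surplus

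Orient the edges. For $\theta\in\mathbb T^E_*$ and unit complex numbers $\omega_e$, define a Hermitian form on $\mathbb C^V$, which we identify with its matrix:
$$Q_{\theta,\omega}(x)=\frac12\sum_{e=uv}\Big(\cot\tfrac{\theta_e}2\,|x_u-\omega_ex_v|^2-\tan\tfrac{\theta_e}2\,|x_u+\omega_ex_v|^2\Big). \tag{3}$$
The edge $e=uv$ contributes $\cot\theta_e$ to both diagonal entries and $-\omega_e/\sin\theta_e$ to the $(u,v)$ entry. Put $Q_\theta=Q_{\theta,1}$.

Suppose $\theta=k\mathbf L$ mod $2\pi$. Each $x\in\mathbb R^V$ extends uniquely to a solution of $-f''=k^2f$ on the edges. The extension satisfies the Kirchhoff conditions if and only if $Q_\theta x=0$, and $\int(f'^2-k^2f^2)=kQ_\theta(x)$. For this last form, the extensions are orthogonal to all functions vanishing at the vertices. Hence the number of eigenvalues below $k^2$ is
$$\sum_e\lfloor kL_e/\pi\rfloor+\operatorname{ind}Q_\theta .$$

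Let $f$ be a generic eigenfunction with vertex values $f_v$, and put
$$w_e=\frac{f_uf_v}{\sin\theta_e},\qquad p=\#\{e:w_e<0\}.$$
The edge $e$ contains $\lfloor kL_e/\pi\rfloor$ zeros of $f$ if $w_e>0$, and one more if $w_e<0$. Therefore
$$\sigma=p-\operatorname{ind}Q_\theta. \tag{4}$$
Comparing diagonal entries, the equation $Q_\theta f=0$ gives the familiar identity (cf. [8, 9])
$$Q_{\theta,\omega}(x)=\sum_{e=uv}w_e\Big|\frac{x_u}{f_u}-\omega_e\frac{x_v}{f_v}\Big|^2. \tag{5}$$
In particular, $\operatorname{ind}Q_{\theta,\omega}\le p$ for every $\omega$.

Changing $(\theta_e,\omega_e)$ on one edge changes $\operatorname{ind}Q_{\theta,\omega}$ by at most $2$. Also $Q_{-\theta}=-Q_\theta$, and $Q_\theta$ is nonsingular almost everywhere because the spectrum is discrete. So $\mathbb E\operatorname{ind}Q_\theta=V/2$.

### 2.2 The Barra–Gaspard measure

Let $\Sigma\subset\mathbb T^E$ be the set of $\theta$ such that $1$ is a generic eigenvalue of the graph with lengths congruent to $\theta$. We use the following facts from [14] and [10, §3 and Appendix A].

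* $\Sigma$ is a smooth hypersurface, relatively open in the set where $1$ is an eigenvalue. The components $\hat n_e$ of its unit normal are proportional to the squared amplitudes of the eigenfunction on the edges, so they are positive.
* With $L=\sum L_e$, the measure $d\mu=\pi L^{-1}(2\pi)^{-E}(\hat n\cdot\mathbf L)\,ds$ is a probability measure on $\Sigma$.
* The surplus is a locally constant function on $\Sigma$, and $\mathbb P(\sigma=s)=\mu(\sigma=s)=\mu(\sigma=\ell-s)$.

Write $\mu=\sum_e(L_e/L)\mu_e$, where $d\mu_e=\frac12(2\pi)^{1-E}\hat n_e\,ds$. Locally, $\mu_e$ is half of Haar measure in the coordinates $(\theta_g)_{g\neq e}$. The measures $\mu_e$ have the same null sets, so we may replace $\Sigma$ by $\Sigma\cap\mathbb T_*^E$.

By (3), $\det Q_\theta$ is, as a function of $\theta_e$, a linear combination of $1$, $\cot(\theta_e/2)$ and $\tan(\theta_e/2)$. On a coordinate circle that meets $\Sigma$ it is not identically zero, since $\hat n_e>0$. So it has at most two zeros there, and $\mu_e$ has mass at most $1$. Since $\mu$ has mass $1$, every $\mu_e$ has mass exactly $1$. We obtain:

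**(R)** *Under $\mu_e$, the phases $\theta_g$, $g\ne e$, are independent and uniform. Given them, $\theta_e$ is one of the two zeros of $\det Q_\theta$, each with probability $\frac12$.*

Thus a sample $\theta$ of $\mu$ can be coupled with a Haar sample $\theta'$ differing from it in one coordinate.

**Lemma 5.** Let $F$ be a bounded measurable function on $\mathbb T_*^E$ that changes by at most $K$ when one coordinate changes. Suppose that $\sigma\ge F$ on $\Sigma$ and $\mathbb EF\ge aE$, where $a>0$. Then (2) holds with $c=c(a,K)$.

*Proof.* We have $\sigma(\theta)\ge F(\theta')-K$. McDiarmid's bounded differences inequality gives
$$\mathbb P(\sigma\le aE/2-K)\le \exp(-a^2E/2K^2).$$
The symmetry of $\sigma$ and the inequality $\ell\le E$ give (2) for $E\ge E_0(a,K)$. For $E<E_0$, (2) is vacuous once $c$ is small. ∎

## 3. Proof of Theorem 1

In this section all degrees lie in $[3,D]$. We construct $F$ in one way when $\Gamma$ has many short cycles, and in another way when it is locally a tree at most edges.

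### 3.1 Short cycles

**Lemma 6.** Let $\mathcal C$ be a family of vertex-disjoint cycles, and put $a_C=\prod_{v\in C}2/d_v$. There is a function $F$ with differences bounded by $4$ such that $\sigma\ge F$ on $\Sigma$ and $\mathbb EF=\frac1\pi\sum_{C\in\mathcal C}\arctan a_C$.

*Proof.* Orient each cycle cyclically. On its edges put $\omega_e=\eta_ee^{-i\theta_e}$, where $\eta_e=i$ on one edge of the cycle and $\eta_e=1$ on the rest. On all other edges put $\omega_e=1$. Let
$$F=\operatorname{ind}Q_{\theta,\omega}-\operatorname{ind}Q_\theta .$$
By (4) and (5), $\sigma\ge F$. It remains to compute the mean.

A cycle edge contributes $\cot\theta_e\,|x_u-\eta_ex_v|^2+2\operatorname{Re}(i\eta_e\bar x_ux_v)$ to $Q_{\theta,\omega}$. The functions $\cot\theta$, $\cot\frac\theta2$ and $-\tan\frac\theta2$ are holomorphic in $z=e^{i\theta}$ on the unit disc. They have negative imaginary part there and equal $-i$ at $z=0$. Every vertex meets an edge outside the cycles. So $Q_{\theta,\omega}$ extends to a holomorphic matrix $Q(z)$ on the polydisc with negative definite imaginary part.

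The function $-\frac1\pi\operatorname{Im}\operatorname{tr}\log Q(z)$ is therefore bounded and pluriharmonic. Its boundary values are $\operatorname{ind}Q_{\theta,\omega}$ almost everywhere, so $\mathbb E\operatorname{ind}Q_{\theta,\omega}$ is its value at $0$.

We have $Q(0)=-i(\operatorname{diag}(d_v)-2P)$, where $P_{uv}=\eta_e$ for each oriented cycle edge $e=uv$ and all other entries of $P$ vanish. Thus
$$\det Q(0)=(-i)^V\prod_vd_v\prod_{C}(1-ia_C).$$
Deforming $P$ linearly to $0$ fixes the branch of the logarithm. The value at $0$ is $V/2+\frac1\pi\sum_C\arctan a_C$. ∎

### 3.2 An inequality at one vertex

Let $\mathbb H$ be the upper half-plane, with arguments taken in $(0,\pi)$. Let $d\ge3$, let $m_1,\dots,m_d\in\mathbb H$, and let $t_1,\dots,t_d$ be real numbers with sum $0$. Define points of $\mathbb H$ by
$$R_j=\frac1{t_j-m_j},\qquad R_j'=\Big(\sum_{k\ne j}R_k^{-1}\Big)^{-1},\qquad G=\Big(\sum_kR_k^{-1}\Big)^{-1}=-\frac1{\sum_km_k}.$$
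Put
$$\psi_j=\arg R_j,\quad\psi'_j=\arg R'_j,\quad\varphi_j=\arg(R_j+R'_j),\quad\lambda_j=\frac{\operatorname{Im}R_j}{\operatorname{Im}(R_j+R_j')}.$$
Since $R_jR_j'=G(R_j+R'_j)$,
$$\psi_j+\psi'_j=\varphi_j+\arg G. \tag{6}$$
Finally, put $y_j=\operatorname{Im}m_j$ and
$$\Delta=\sum_j\psi_j-\arg G-\sum_j\lambda_j\varphi_j,\qquad \kappa=|G|^2\min_jy_j^2\le1 .$$
Note that $G$ and $\kappa$ do not depend on the $t_j$.

**Lemma 7.** For every $j$, $\ \Delta\ge\frac\kappa6\sin^2(\psi'_j-\psi_j)$.

*Proof.* Compress the matrix $\operatorname{diag}(R_j/\operatorname{Im}R_j)$ to the hyperplane orthogonal to the real vector $((\operatorname{Im}R_j)^{-1/2})_j$. The compression is $A+iI$ with $A$ real symmetric. Let $A$ have eigenvalues $\cot\vartheta_a$, with $\vartheta_a\in(0,\pi)$, and orthonormal eigenvectors $o_a\in\mathbb R^d$, for $1\le a<d$.

By the Schur complement formulas, $\det(A+iI)$ is a positive multiple of $G^{-1}\prod R_j$. The inverse of $A+iI$, extended by zero, has entries
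$$\mathcal G_{jk}=\sum_ao_{aj}o_{ak}\sin\vartheta_a\,e^{-i\vartheta_a}=\sqrt{\operatorname{Im}R_j\operatorname{Im}R_k}\,\Big(\frac{\delta_{jk}}{R_j}-\frac{G}{R_jR_k}\Big).$$
The determinant gives $\sum\vartheta_a=\sum\psi_j-\arg G$ modulo $2\pi$. Both sides are continuous in $R\in\mathbb H^d$ and agree at $R=(i,\dots,i)$, so they are equal. Using $\operatorname{Im}R_j=y_j|R_j|^2$ and (6), we also find
$$\mathcal G_{jj}=\lambda_j\sin\varphi_j\,e^{-i\varphi_j},\qquad e^{i\varphi_j}\mathcal G_{jk}=-\sqrt{y_jy_k}\,|G|\,e^{i(\psi_j'-\psi_k)}\quad(k\ne j).$$

The function $g(\vartheta)=\vartheta/\sin\vartheta-1$ has nonnegative Taylor coefficients, so $g+g''\ge0$ on $(0,\pi)$. Hence the homogeneous function $\varrho e^{-i\vartheta}\mapsto\varrho\, g(\vartheta)$ is convex, and therefore subadditive, on the lower half-plane. Applying it to $\mathcal G_{jj}$ gives
$$\lambda_j(\varphi_j-\sin\varphi_j)\le\sum_ao_{aj}^2(\vartheta_a-\sin\vartheta_a).$$
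Sum over $j$, and use $\lambda_j\sin\varphi_j=\operatorname{Re}(e^{i\varphi_j}\mathcal G_{jj})$ and $1-\cos x\ge\frac12\sin^2x$. This yields
$$\begin{aligned}
\Delta&\ge\sum_{j,a}o_{aj}^2\sin\vartheta_a\,\big(1-\cos(\varphi_j-\vartheta_a)\big)
\ge\frac12\sum_{j,a}o_{aj}^2\sin^2\vartheta_a\,\sin^2(\varphi_j-\vartheta_a)\\
&=\frac12\sum_{j,k}\big(\operatorname{Im}(e^{i\varphi_j}\mathcal G_{jk})\big)^2
\ge\frac\kappa2\sum_{j\ne k}\sin^2(\psi'_j-\psi_k).
\end{aligned}$$
Since $d\ge3$, we can choose $k,l$ with $j,k,l$ distinct and write
$$\psi'_j-\psi_j=(\psi'_j-\psi_k)-(\psi'_l-\psi_k)+(\psi'_l-\psi_j).$$
Subadditivity of $|\sin|$ and the Cauchy–Schwarz inequality finish the proof. ∎

### 3.3 A bound that does not involve the eigenfunction

Let
$$\rho_\theta(z)=\frac{\sin\theta+z\cos\theta}{\cos\theta-z\sin\theta}.$$
This is the hyperbolic rotation of $\mathbb H$ about $i$ through the angle $2\theta$.

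Assign an arbitrary point $m_{v,e}\in\mathbb H$ to each pair consisting of a vertex and an incident edge. These points determine $G_v$ and $\kappa_v$ as in §3.2. Put $m'_{v,e}=\sum_{e'\ne e}m_{v,e'}$. For $e=uv$, with the endpoints taken in either order, define
$$\tilde m_{u,e}=\rho_{\theta_e}(m'_{v,e}),\qquad b_{v,e}=\arg\frac1{\cot\theta_e-m'_{v,e}}\in(0,\pi).$$
With $d_{\mathbb H}$ the hyperbolic distance, set
$$\delta_e=\sum_{v\in e}\min\{1,d_{\mathbb H}(m_{v,e},\tilde m_{v,e})\},\qquad g_e=\min(\kappa_u,\kappa_v)\sin^2(b_{u,e}+b_{v,e}),$$
$$\Theta=\sum_v(2-d_v)\arg G_v+\sum_{v,e}b_{v,e}.$$

**Proposition 8.** There is an absolute constant $C_0$ such that, for every $\theta\in\Sigma$ and every choice of the points $m_{v,e}$,
$$\sigma\ \ge\ \frac{\Theta}{2\pi}-\operatorname{ind}Q_\theta+\frac1{12\pi D}\sum_eg_e-C_0\sum_e\delta_e. \tag{7}$$

*Proof.* Let $f$ be the eigenfunction with $k=1$. Let $t_{v,e}$ be its outgoing derivative at $v$ along $e$, divided by $f_v$. The Kirchhoff condition says that $\sum_et_{v,e}=0$, so §3.2 applies at every vertex.

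Fix $e=uv$ and drop the subscript $e$. Solving $-f''=f$ on $e$ gives
$$f_u/f_v=\cos\theta+t_v\sin\theta,\qquad t_u=\rho_\theta(-t_v).$$
Also $1/R'_v=-t_v-m'_v$.

Suppose first that $m=\tilde m$ at both ends. Then $1/R_u=\rho_\theta(-t_v)-\rho_\theta(m'_v)$. This gives the two equivalent identities
$$R_u=R'_v\,(\cot\theta-m'_v)\,\frac{f_u\sin\theta}{f_v},\qquad \frac{R_u}{f_u^2}=\frac{R'_v}{f_v^2}+\frac1{w}.$$
By the second identity and its counterpart with $u,v$ exchanged, $(R_u+R'_u)/f_u^2=(R_v+R'_v)/f_v^2$ and $\lambda_u+\lambda_v=1$. In particular $\varphi_u=\varphi_v$. Taking arguments in the first identity as well, we obtain the following relations, so far with no error terms:
$$\psi_u=\psi'_v-b_v+\pi\mathbf 1_{w<0}+O(\delta), \tag{8}$$
$$\varphi_u+\varphi_v=2(\lambda_u\varphi_u+\lambda_v\varphi_v)+O(\delta). \tag{9}$$

In general, we perform this computation with $\tilde m_u,\tilde m_v$ in place of $m_u,m_v$, keeping $R'_u,R'_v$ fixed. The map $m\mapsto1/(t-m)$ is an isometry of $\mathbb H$. Translation by a point of $\mathbb H$ does not increase distances, and $\arg$ and $\log\operatorname{Im}$ are $1$-Lipschitz. So $\psi,\varphi,\lambda$ are bounded Lipschitz functions of $m$, with absolute constants. Hence (8) and (9) hold with absolute implied constants.

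Sum (8) over both ends of all edges, and then use (6) and (9):
$$2\pi p=\sum_{v,e}(\psi_{v,e}-\psi'_{v,e}+b_{v,e})+O\Big(\sum\delta_e\Big)=2\sum_v\Delta_v+\Theta+O\Big(\sum\delta_e\Big). \tag{10}$$

Adding (8) for the two ends of a single edge gives
$$b_u+b_v\equiv(\psi'_u-\psi_u)+(\psi'_v-\psi_v)+O(\delta_e)\pmod\pi .$$
By Lemma 7, $g_e\le12(\Delta_u+\Delta_v)+O(\delta_e)$. Since every $\Delta_v\ge0$,
$$\sum_e g_e\le12D\sum_v\Delta_v+O\Big(\sum\delta_e\Big).$$
Combining this with (10) and (4) proves (7). ∎

### 3.4 Choice of the points

Define recursively
$$m^{(0)}_{u,e}=i,\qquad m^{(r+1)}_{u,e}=\rho_{\theta_e}\Big(\sum_{e'\ne e}m^{(r)}_{v,e'}\Big)\quad(e=uv).$$
This is the recursion for Weyl functions on a tree. Its study through logarithmic averages and hyperbolic geometry goes back to the weak-disorder results in [15]. We need an estimate for uniformly distributed phases.

In the coordinate $\zeta=(m-i)/(m+i)$, the map $\rho_\theta$ is multiplication by $e^{2i\theta}$. Put $T=1-|\zeta|^2$. Then
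$$T=\frac{4\operatorname{Im}m}{|m+i|^2},\qquad \operatorname{Im}m=\frac{T}{|1-\zeta|^2}.$$

**Lemma 9.** Suppose that the recursion defining $m^{(r)}_{u,e}$ explores a tree, so that no phase is used twice. Then $\mathbb E\log T^{(r)}_{u,e}\ge-B$, where $B$ depends only on $D$.

*Proof.* Put
$$\gamma=\min_{2\le q<D}2\log\frac{q+\sqrt q}{q+1}>0,\qquad\alpha=\frac\gamma{2D},\qquad B=\frac1\alpha\log\frac{D^2}\alpha .$$
We use induction on $r$. For $r=0$ we have $T=1$.

Let $m_1,\dots,m_q$ be the inputs of the last step, so $2\le q<D$. They are independent, and $\zeta_j=|\zeta_j|e^{i\xi_j}$ with independent uniform angles $\xi_j$ that are independent of the moduli. The output satisfies
$$T=\frac4{|i+\sum m_j|^2}\sum_j\frac{T_j}{|1-\zeta_j|^2}. \tag{11}$$
By the mean value property, $\mathbb E\log|i+\sum m_j|=\log(q+1)$.

*Case 1: $\sum\mathbb ET_j\le\gamma$.* Let $s_j=|1-e^{i\xi_j}|$. Then $|1-\zeta_j|^2\le s_j^2+T_j^2$, and $4/s_j^2=1+\tau_j^2$ with independent standard Cauchy variables $\tau_j$. Concavity of $\log$, with the weights $\pi_j=s_j^{-2}/\sum_ks_k^{-2}$, gives
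$$\log\sum_j\frac{4T_j}{|1-\zeta_j|^2}\ge\log\Big(q+\sum_j\tau_j^2\Big)+\sum_j\pi_j\log T_j-\sum_j\log\Big(1+\frac{T_j^2}{s_j^2}\Big).$$
We estimate the three means, using $\mathbb E\log(a^2+b^2\tau^2)=2\log(a+b)$ for $a,b>0$.

* Let $S_j=(q+\tau_1^2+\dots+\tau_j^2)^{1/2}$. By convexity of $\log(1+e^x)$,
$$\mathbb E\log S_j=\mathbb E\log(1+S_{j-1})\ge\log\big(1+e^{\mathbb E\log S_{j-1}}\big).$$
So the first term has mean at least $2\log(q+\sqrt q)$.
* The weights are independent of the $T_j$, so the second term has mean at least $-B$.
* Given $T_j$, the mean of $\log(1+T_j^2/s_j^2)$ is $2\operatorname{arsinh}(T_j/2)\le T_j$. So the last sum has mean at most $\gamma$.

By (11), $\mathbb E\log T\ge\gamma-B-\gamma=-B$.

*Case 2: $\sum\mathbb ET_j>\gamma$.* We may assume $\mathbb ET_1\ge2\alpha$. Then $T_1\ge\alpha$ with probability at least $\alpha$. By (11), $T\ge\max(T_1,T_2)/|i+\sum m_j|^2$. Since $T_1$ and $T_2$ are independent,
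$$\mathbb E\log T\ge\log\alpha-(1-\alpha)B-2\log D=-B.\qquad∎$$

Fix an integer $h\ge1$. Call an edge *good* if the vertices within distance $h+1$ of its endpoints induce a tree. In §3.3 we now take $m=m^{(r)}$ for some $r<h$. Then $\tilde m=m^{(r+1)}$.

**Lemma 10.** (a) There is $c_1=c_1(D)>0$ such that $\mathbb Eg_e\ge c_1$ for every good edge and every $r<h$.

(b) Let $\varepsilon>0$. If $h\ge h_0(D,\varepsilon)$, then some $r<h$ satisfies $\sum_{e\text{ good}}\mathbb E\delta_e\le\varepsilon E$.

*Proof.* By Lemma 9 and Markov's inequality, for each $\eta>0$ there is a compact set $\mathcal K_\eta\subset\mathbb H$, depending only on $D$ and $\eta$, with the following property. Each point $m^{(r)}_{v,e'}$, with $r\le h$ and $v$ an endpoint of a good edge, lies in $\mathcal K_\eta$ with probability at least $1-\eta$.

(a) Let $e=uv$ be good. With probability at least $\frac12$, both $m'_{u,e}$ and $m'_{v,e}$ lie in a compact set depending only on $D$. They are independent of $\theta_e$. Require in addition that $\cot\theta_e\in[A,2A]$, with $A=A(D)$ large. Then both angles $b$ lie in $[c',\pi/4]$ for some $c'(D)>0$. The resulting event has probability at least some $c''(D)>0$.

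Take $\eta=c''/4D$. With probability at least $c''/2$, this event occurs and all the points $m$ at $u$ and $v$ lie in $\mathcal K_\eta$. Then $g_e$ is bounded below in terms of $D$.

(b) For a good edge, $(\zeta^{(r)}_{u,e})_{r\le h}$ is a martingale. Indeed, $\zeta^{(r+1)}_{u,e}$ is a holomorphic function of the values $\zeta^{(1)}$ on the edges of generation $r+1$. These values are rotation invariant, and they are independent of each other and of the earlier phases. Setting them to zero gives $\zeta^{(r)}_{u,e}$.

Hence $\sum_{r<h}\mathbb E|\zeta^{(r+1)}_{u,e}-\zeta^{(r)}_{u,e}|^2\le1$. So for some $r<h$, the sum of the $r$-th terms over both ends of all good edges is at most $2E/h$. On $\mathcal K_\eta$ we have $d_{\mathbb H}\le C_\eta|\zeta-\zeta'|$. By Cauchy–Schwarz,
$$\sum_{e\text{ good}}\mathbb E\delta_e\le(4\eta+2C_\eta h^{-1/2})E .$$
Take $\eta=\varepsilon/8$ and then $h$ large. ∎

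### 3.5 Conclusion

Choose $\varepsilon=\varepsilon(D)\in(0,\frac12]$ with $3C_0\varepsilon\le c_1/(48\pi D)$, and let $h=h_0(D,\varepsilon)$.

Suppose that more than $\varepsilon E$ edges are not good. The neighbourhood of each such edge contains a cycle. Its size, and the number of other such neighbourhoods it meets, are bounded in terms of $D$. A greedy choice therefore gives at least $c_2(D)E$ vertex-disjoint cycles, with lengths bounded in terms of $D$. Lemmas 6 and 5 give (2).

Otherwise, take $r$ from Lemma 10(b), and let $F$ be the right side of (7). It is defined on all of $\mathbb T_*^E$. Apart from $\operatorname{ind}Q_\theta$, it is a sum of bounded terms, each depending only on phases within a bounded distance of one vertex or edge. So its differences are bounded by some $K(D)$.

The substitution $\theta\mapsto-\theta$ sends every $m$ to $-\bar m$. Hence each $\arg G_v$ and each $b_{v,e}$ has mean $\pi/2$, and
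$$\frac{\mathbb E\Theta}{2\pi}=\frac V2=\mathbb E\operatorname{ind}Q_\theta .$$
Since $g_e\ge0$ and $\delta_e\le2$ on all edges, Lemma 10 gives
$$\mathbb EF\ge\frac{c_1E}{24\pi D}-3C_0\varepsilon E\ge\frac{c_1E}{48\pi D}.$$
Lemma 5 completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 2

Couple $\theta$ with a Haar sample $\theta'$ as in §2.2. For $s\in\{\pm1\}^V$, let $p_s$ be the number of edges $e=uv$ with $s_us_v\sin\theta'_e<0$. Each $p_s$ is binomial $(E,\frac12)$, and $p_s=p_{-s}$. For $s=\operatorname{sgn}f$ we have $|p-p_s|\le1$.

(a) Here $V\le E/3$. The binary entropy of $0.17$ is less than $0.66$. So $\min_sp_s\le0.17E$ has probability at most $2^{V-0.34E}\le2^{-E/150}$. By McDiarmid's inequality, $\operatorname{ind}Q_{\theta'}\le V/2+0.001E\le0.168E$ except with probability exponentially small in $E$. Outside these two exceptional events, (4) gives $\sigma\ge0.002E-3$. Now conclude as in Lemma 5.

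(b) By Hoeffding's inequality, $|p_s-E/2|\le(\sqrt V+x)\sqrt E$ for all $s$, except with probability at most
$$2^Ve^{-2(\sqrt V+x)^2}\le e^{-V-2x^2}.$$
Since $0\le\operatorname{ind}Q_\theta\le V-1$, (4) gives $|\sigma-\ell/2|\le|p_s-E/2|+(V+1)/2$ for $s=\operatorname{sgn}f$. Finally, $(V+1)/2\le\sqrt{VE}$. ∎

## 5. Proof of Theorem 3

The argument is related to the principle of [16] that local extrema of magnetic eigenvalues are global.

Fix $e=uv$. Under $\mu_e$, condition on the phases $\theta_g$, $g\neq e$, modulo $\pi$. By (R), the conditional law is uniform on $2^E$ points. We show that at most $2^{V-1}$ of them have $\sigma=0$.

Adding $\pi$ to $\theta_g$ in (3) has the same effect as changing the sign of $\omega_g$. So each point is described by $t=\theta_e\bmod\pi\in(0,\pi)$ and a sign vector $\epsilon\in\{\pm1\}^E$. Denote its form by $Q(t,\epsilon)$, and put
$$J(t)=\max_\epsilon\operatorname{ind}Q(t,\epsilon).$$

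Delete the term of $e$ from the form, and restrict what remains to a hyperplane $x_u=\pm x_v$. Let $J_0$ be the largest index obtained in this way, over all $\epsilon$ and both signs. The term of $e$ is nonpositive where $x_u=\epsilon_ex_v$ and nonnegative where $x_u=-\epsilon_ex_v$. Hence
$$J_0\le J(t)\le J_0+1\qquad(0<t<\pi).$$

Suppose $(t,\epsilon)$ has $\sigma=0$, with eigenfunction $f$. By (4) and (5), $J(t)=\operatorname{ind}Q(t,\epsilon)=p$. For $t'>t$, the difference $Q(t',\epsilon)-Q(t,\epsilon)$ is nonpositive, and it is strictly negative at $f$. So $Q(t',\epsilon)$ is negative definite on the span of $f$ and the negative eigenvectors of $Q(t,\epsilon)$. It follows that $J(t)=J_0$ and that $J(t')=J_0+1$ for all $t'>t$. This determines $t$.

Now suppose $(t,\epsilon')$ also has $\sigma=0$. Then $Q(t,\epsilon')$ has index $J(t)=p$ and a nontrivial kernel, so it is nonpositive on a subspace of dimension $p+1$. Apply (5) with $\omega=\epsilon\epsilon'$. The subspace contains some $x\neq0$ for which all $p$ negative terms vanish. Then all terms vanish. Therefore $\epsilon_g\epsilon'_g=s_as_b$ on every edge $g=ab$, where $s=\operatorname{sgn}(x/f)$. There are only $2^{V-1}$ such vectors $\epsilon'$.

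Thus $\mu_e(\sigma=0)\le2^{V-1-E}=2^{-\ell}$ for every $e$. The statement for $\sigma=\ell$ follows by symmetry. ∎

**Remark 11.** If $\ell\ge2$, then $\mathbb P(\sigma=1)>0$. To see this, take an edge $e=uv$ on a cycle. Put $\theta_g=\varepsilon$ for $g\ne e$ and $\theta_e=-\varepsilon\tau$, where $|\tau-(E-1)|\le\frac12$. As $\varepsilon\to0$,
$$\varepsilon Q_\theta(x)\to\sum_{g=ab\ne e}(x_a-x_b)^2-\tau^{-1}(x_u-x_v)^2 .$$
Since $\tau>V-1$, Cauchy–Schwarz along a path from $u$ to $v$ avoiding $e$ shows that the limit is nonnegative and vanishes only on constants. The lowest eigenvalue of $\varepsilon Q_\theta$ is therefore simple, and it equals $\varepsilon^2(\tau-E+1)/V+O(\varepsilon^4)$. It vanishes for some $\tau$, with a positive eigenvector. At this point of $\Sigma$ we have $p=1$ and $\operatorname{ind}Q_\theta=0$, so $\sigma=1$ on a nonempty open subset of $\Sigma$.

## 6. Proof of Theorem 4

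View $K_{3,N}$ as $N$ three-edge stars joined at three hubs, so that $\ell=2N-2$. The graph is edge-transitive, so $\sigma$ has the same law under every $\mu_e$. We take $e$ to be the first edge of star $N$. By (R), the phase vectors $\vartheta^1,\dots,\vartheta^{N-1}\in\mathbb T^3$ of the other stars are independent and uniform.

**Step 1: the surplus as a sum over stars.** For $\vartheta\in\mathbb T^3$ put
$$c_j=\cot\vartheta_j,\qquad \bar c=c_1+c_2+c_3,\qquad a_j=\frac1{\sin\vartheta_j},\qquad M(\vartheta)=\operatorname{diag}(c)-\frac{aa^{\mathsf T}}{\bar c}.$$
Almost surely $\bar c\ne0$ for every star. For star $N$ this holds because the measures $\mu_g$ have the same null sets.

Let $x\in\mathbb R^3$ list the values of $f$ at the hubs. The value at the centre of a star is $a\cdot x/\bar c$. Eliminating the centres from $Q_\theta$ leaves the Schur complement $\sum_iM(\vartheta^i)$. It annihilates $x$, so its index is $0$, $1$ or $2$. The index of $Q_\theta$ is this index plus the number of stars with $\bar c<0$. Hence (4) gives
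$$\Big|\sigma-\frac\ell2-\sum_{i=1}^N\chi(\vartheta^i,x)\Big|\le1,\qquad \chi(\vartheta,x)=\frac{\operatorname{sgn}\bar c}2\Big(1-\operatorname{sgn}(a\cdot x)\sum_j\operatorname{sgn}(a_jx_j)\Big). \tag{12}$$

Fix a point $[x]$ of $U=\{[x]\in\mathbb{RP}^2:x_1x_2x_3\ne0\}$, and let $\vartheta$ be uniform. The function $\chi$ is odd in $\vartheta$, so $\mathbb E\chi=0$. We have $\chi^2=1$ if the three numbers $a_jx_j$ have the same sign, or if their sum has the minority sign. Otherwise $\chi=0$. The signs of the $a_j$ are independent, fair, and independent of the $|a_j|$. Therefore
$$v(x):=\mathbb E\chi^2=\tfrac14+\tfrac14\operatorname{Prob}\big(\text{one of the $|a_jx_j|$ exceeds the sum of the other two}\big).$$
This function is continuous on $U$. It is not constant, since $v(1,1,1)<\frac12$ while $v(1,\varepsilon,\varepsilon)\to\frac12$ as $\varepsilon\to0$.

**Step 2: a stable limit for $S_N=N^{-1}\sum_{i<N}M(\vartheta^i)$.** Fix $\vartheta$ with coordinates distinct modulo $\pi$. The function $s\mapsto M(\vartheta+s\mathbf 1)$ is meromorphic and $\pi$-periodic, and it tends to $\mp iI$ as $\operatorname{Im}s\to\pm\infty$. Its singularities at the poles of the $c_j$ are removable.

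Since $d\bar c/ds=-|a|^2$ for real $s$, the remaining singularities are three simple real poles $s_1,s_2,s_3$ per period. The residue $\Pi_k$ at $s_k$ is the value of $aa^{\mathsf T}/|a|^2$ there. By Liouville's theorem,
$$M(\vartheta+s\mathbf 1)=\sum_{k=1}^3\Pi_k\cot(s-s_k).$$

For a real symmetric matrix $\Xi$, let $Y=\operatorname{tr}\Xi M(\vartheta)$. This random variable is symmetric. Averaging first over $s$, and using dominated convergence, we get
$$\lim_{t\to\infty}t\operatorname{Prob}(|Y|>t)=\frac2\pi\|\Xi\|_*,\qquad\|\Xi\|_*:=\mathbb E\sum_k|\operatorname{tr}\Xi\Pi_k| .$$
Consequently
$$\mathbb Ee^{iY/N}=1-\frac{\|\Xi\|_*}N+o(N^{-1}),\qquad \mathbb E|e^{iY/N}-1|=O\Big(\frac{\log N}N\Big). \tag{13}$$
So $S_N\Rightarrow S$, a random symmetric matrix with characteristic function $e^{-\|\Xi\|_*}$.

We claim that $\|\cdot\|_*$ is a norm. If $\|\Xi\|_*=0$, then by continuity $a^{\mathsf T}\Xi a=0$ whenever $a_j=\pm\sqrt{1+c_j^2}$ and $\sum c_j=0$. Varying the signs shows that $\Xi$ is diagonal. The linear independence of $c_1^2$, $c_2^2$ and $(c_1+c_2)^2$ then gives $\Xi=0$.

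It follows that $S$ has a density. A convex combination of two independent copies of $S$ has the law of $S$, so the support of $S$ is convex. Every nonzero linear functional of $S$ has a Cauchy law, so the support lies in no half-space. Hence $S$ has full support.

**Step 3: the limit of $[x]$.** Now let $c,\bar c,a$ refer to star $N$. As a function of $\theta_e$, $\bar c$ has two simple zeros. At these zeros, $a$ equals
$$a^\pm=\big(\pm\sqrt{1+(c_2+c_3)^2},\,a_2,\,a_3\big).$$
The matrices $S_N^{-1}$ are bounded in probability. So near either zero, with probability tending to one, the equation $\det Q_\theta=0$ and the corresponding hub vector take the form
$$\bar c=a^{\mathsf T}(NS_N+\operatorname{diag}c)^{-1}a,\qquad x\propto(NS_N+\operatorname{diag}c)^{-1}a .$$
The right side of the first equation is $O(1/N)$ in probability. By the intermediate value theorem there is a solution near each zero of $\bar c$, at a distance tending to $0$ in probability. These are the two values of $\theta_e$ in (R).

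Thus $[x]\Rightarrow X:=[S^{-1}a^*]$, where $a^*$ is $a^\pm$ with a fair sign and is independent of $S$. For fixed $a^*$, the map $S\mapsto S^{-1}a^*$ is a submersion from the invertible symmetric matrices onto $\mathbb R^3\setminus\{0\}$. So $X\in U$ almost surely, and $X$ has full support.

**Step 4: conclusion.** Let
$$Z_N(y)=N^{-1/2}\sum_{i<N}\chi(\vartheta^i,y),\qquad y\in U.$$
If $\Phi$ is a finite real linear combination of functions $\chi(\cdot,y)$, then (13) gives
$$\mathbb E\exp\Big(\frac{iY}N+\frac{i\Phi}{\sqrt N}\Big)=1-\frac{\|\Xi\|_*+\frac12\mathbb E\Phi^2}{N}+o(N^{-1}).$$
So, jointly with $S_N$, the finite-dimensional distributions of $Z_N$ converge to those of a centred Gaussian process with variance $v(y)$, independent of $S$. The two free phases of star $N$ and the fair choice in (R) are independent of $(S_N,Z_N)$. The convergence therefore holds jointly with $[x]$, and the limiting process is independent of $X$.

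By (12), $\chi(\cdot,y)$ is a sum of four terms. Each is a fixed bounded function multiplied by $1$ or by $\pm\operatorname{sgn}(a\cdot y)$. Half-spaces form a Vapnik–Chervonenkis class. The empirical process of a bounded VC class is asymptotically equicontinuous in the $L^2$ metric [17, §§2.5–2.6]. Since the four terms depend continuously on $y\in U$ in $L^2$, the processes $Z_N$ are asymptotically equicontinuous on compact subsets of $U$.

We may therefore evaluate $Z_N$ at the random point $[x]$. By (12),
$$\frac{\sigma-\ell/2}{\sqrt N}=Z_N([x])+O(N^{-1/2})\ \Longrightarrow\ \sqrt{v(X)}\,Z,$$
with $Z$ standard normal and independent of $X$.

The variable $W=v(X)$ is non-constant, because $v$ is continuous and non-constant and $X$ has full support. The limit has kurtosis $3\,\mathbb EW^2/(\mathbb EW)^2>3$, so it is not Gaussian. By the convergence of types theorem, no affine normalization of $\sigma$ converges to $N(0,1)$. ∎
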